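# A short proof of the Dufresne–Elmer–Kohls depth bound for separating algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dufresne, Elmer and Kohls bounded the Cohen–Macaulay defect of a graded separating algebra of a finite group from below, using a cohomology class that no power of Frobenius kills. We give a short proof of their theorem in full generality. Over the perfect closure, their hypotheses say that the augmented cochain complex of the group is exact in low degrees. The bound then follows from a long exact sequence.

## 1. Introduction

Let $G$ be a finite group and $V$ a representation of dimension $d$ over a field $\Bbbk$ of characteristic $p>0$. Let $K$ be an algebraic closure of $\Bbbk$, and put
$$\overline V=K\otimes_\Bbbk V,\qquad S=K[\overline V],\qquad R=S^G=K\otimes_\Bbbk \Bbbk[V]^G.$$
A subalgebra $A\subseteq \Bbbk[V]^G$ is a *geometric separating algebra* if any two points of $\overline V$ separated by $R$ are separated by $A$.

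For graded $A$ and a homogeneous ideal $I\subseteq A_+$, write $\operatorname{depth}_A(I)$ for the maximal length of a regular sequence in $I$. Put $\operatorname{depth}A=\operatorname{depth}_A(A_+)$ and $\operatorname{cmdef}A=\dim A-\operatorname{depth}A$.

The letter $q$ always denotes a power of $p$. Raising the values of a cochain to the $q$-th power commutes with the differential, so it induces an additive map $g\mapsto g^q$ on $H^i(G,S)$. Call $g$ *$F$-nilpotent* if $g^q=0$ for some $q$.

**Theorem 1** (Dufresne–Elmer–Kohls [DEK, Theorem 2.1]). *Let $n\ge1$ be the least integer such that $H^n(G,S)$ contains a homogeneous class that is not $F$-nilpotent, and let $g$ be such a class. Let $A\subseteq\Bbbk[V]^G$ be a graded geometric separating algebra, and put $I=\operatorname{Ann}_A(g)$ and $J=\operatorname{Ann}_R(g)$. Then*
$$\operatorname{depth}_A(I)\le n+1\qquad\text{and}\qquad \operatorname{cmdef}A\ge \operatorname{ht}J-n-1 .$$

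### Previous work

Kemper [K1, Corollary 1.6] proved the depth bound for the full invariant ring, under the stronger hypothesis that $H^i(G,S)=0$ for $0<i<n$. Estimates of this kind also follow from the spectral sequences of Ellingsrud and Skjelbred [ES]; see Lorenz and Pathak [LP]. Kemper's survey [K3, §2] streamlines the application to bireflections, which uses $n=1$, again for the full invariant ring.

The only proof of the whole of Theorem 1 that I know is the original one. It uses finite generation of the modules $H^i(G,S)$ to choose a uniform Frobenius exponent. An ascending induction then constructs two families of cochains indexed by subsets of $\{1,\dots,n+2\}$, with alternating signs and growing exponents. A second, descending induction unwinds this construction.

### What is new

The contribution of this note is the proof. We pass to the perfect closure once, at the start. There the separating algebra becomes the whole invariant ring, and the $F$-nilpotent cohomology vanishes, while regular sequences and the class $g$ survive.

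This removes the families of cochains, the sign computations, the bookkeeping of exponents and the appeal to finite generation of cohomology. No Koszul complex or spectral sequence takes their place, and all $n\ge 1$ are treated together. The resulting statement, Proposition 3, needs neither a grading nor a Noetherian hypothesis.

Section 2 is the replacement for the cochain argument of [DEK]. Section 3 proves the two facts about separating algebras that [DEK] takes from the literature, so no result of that paper is assumed. Section 4 deduces Theorem 1, and Section 5 derives the two applications highlighted in the introduction of [DEK].

The ingredients are classical. Lemma 2 is an elementary form of the acyclicity lemma of Peskine and Szpiro [PS]. Treating $F$-nilpotent cohomology as zero is a familiar device in characteristic $p$, as in Lyubeznik's $F$-depth [Ly].

### Textbook facts used

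A sequence $a_1,\dots,a_r$ is *weakly regular* on a module $M$ if each $a_i$ acts injectively on $M/(a_1,\dots,a_{i-1})M$. It is *regular* if also $(a_1,\dots,a_r)M\ne M$.

Besides the Nullstellensatz, the Artin–Tate lemma and basic properties of integral extensions, the proof of Theorem 1 uses three facts. The original proof uses all three as well.

**(F1)** If $a_1,\dots,a_r$ is regular on a ring, so is $a_1^q,\dots,a_r^q$ [Ma, Theorem 16.1].

**(F2)** If $a_1,\dots,a_r\in S_+$ and $\dim S/(a_1,\dots,a_i)\le d-i$ for all $i$, then the sequence is regular on $S$. This is Macaulay's unmixedness theorem [Ma, §17].

**(F3)** If $A$ is a finitely generated nonnegatively graded algebra over the field $A_0$, and $I\subseteq A_+$ is a homogeneous ideal, then
$$\operatorname{depth}A\le\operatorname{depth}_A(I)+\dim A/I .$$

To recall why (F3) holds, let $M$ be the quotient of $A$ by a maximal homogeneous regular sequence in $I$, of length $t$. Then $I$ lies in an associated prime $\mathfrak p$ of $M$. By [BH, Proposition 1.2.13], applied at $A_+$, we get $\operatorname{depth}A-t=\operatorname{depth}M\le\dim A/\mathfrak p\le\dim A/I$.

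## 2. The cohomological step

**Lemma 2.** *Let $C=(0\to C^0\to C^1\to\cdots)$ be a complex of modules over a commutative ring, and let $m\ge0$. Suppose that $a_1,\dots,a_{m+1}$ is weakly regular on every $C^j$, and that $H^j(C)=0$ for $j<m$. Then no nonzero element of $H^m(C)$ is killed by all the $a_i$.*

*Proof.* Use induction on $m$. For $m=0$, note that $H^0(C)\subseteq C^0$. For $m>0$, the exact sequence $0\to C\xrightarrow{a_1}C\to C/a_1C\to0$ gives, for every $j<m$, an exact sequence
$$0\to H^j(C/a_1C)\to H^{j+1}(C)\xrightarrow{\,a_1\,}H^{j+1}(C).$$
So $H^j(C/a_1C)=0$ for $j<m-1$, and $H^{m-1}(C/a_1C)$ is isomorphic to the submodule of $H^m(C)$ killed by $a_1$. Apply the induction hypothesis to $C/a_1C$ and $a_2,\dots,a_{m+1}$. ∎

In the next proposition, $S$ may be any domain of characteristic $p$ on which $G$ acts by ring automorphisms.

**Proposition 3.** *Let $B\subseteq S^G$ be a subring, let $n\ge1$, and let $a_1,\dots,a_{n+2}\in B$. Assume that:*

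1. *every $f\in S^G$ satisfies $f^q\in B$ for some $q$;*
2. *every class in $H^i(G,S)$ with $0<i<n$ is $F$-nilpotent;*
3. *the sequence $a_1,\dots,a_{n+2}$ is regular on $B$ and on $S$.*

*Then every $g\in H^n(G,S)$ killed by all the $a_i$ is $F$-nilpotent.*

*Proof.* Work in an algebraic closure of the fraction field of $S$. For $T=B$ or $S$, put $T^{1/q}=\{x: x^q\in T\}$, and let $T_\infty=\bigcup_q T^{1/q}$ be the perfect closure. The action of $G$ extends to $S_\infty$ by $\sigma(f^{1/q})=(\sigma f)^{1/q}$.

Augment the standard cochain complex of $G$ with coefficients in $S_\infty$ by the inclusion of $B_\infty$:
$$C:\qquad 0\to B_\infty\to S_\infty\xrightarrow{\partial}\operatorname{Map}(G,S_\infty)\xrightarrow{\partial}\operatorname{Map}(G^2,S_\infty)\to\cdots$$
This is a complex of $B$-modules. With $B_\infty$ in degree $0$, its cohomology is
$$H^0(C)=0,\qquad H^1(C)=(S_\infty)^G/B_\infty,\qquad H^{i+1}(C)=H^i(G,S_\infty)\quad(i\ge1).$$
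We check the hypotheses of Lemma 2 with $m=n+1$.

*Vanishing.* An invariant of $S_\infty$ has a $q$-th power in $S^G$, so it lies in $B_\infty$ by (1). Thus $H^1(C)=0$. Next let $c:G^i\to S_\infty$ be a cocycle with $0<i<n$. Since $G$ is finite, some $c^q$ takes values in $S$. By (2), after enlarging $q$, we have $c^q=\partial b$ for a cochain $b$. Then $c=\partial(b^{1/q})$. Hence $H^j(C)=0$ for all $j\le n$.

*Regularity.* The $q$-th power map is a ring isomorphism $T^{1/q}\to T$ that sends $a_i$ to $a_i^q$. By (3) and (F1), the sequence $a_1,\dots,a_{n+2}$ is therefore regular on each $T^{1/q}$. It is weakly regular on $T_\infty$, because any relation in $T_\infty$ already holds in some $T^{1/q}$. Each term of $C$ is $B_\infty$ or a finite direct sum of copies of $S_\infty$, so the sequence is weakly regular on every term.

By Lemma 2, the image of $g$ in $H^{n+1}(C)=H^n(G,S_\infty)$ is zero. So a cocycle $c$ representing $g$ equals $\partial b$ for some $b:G^{n-1}\to S_\infty$. Choose $q$ such that $b^q$ takes values in $S$. Then $c^q=\partial(b^q)$ shows that $g^q=0$ in $H^n(G,S)$. ∎

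## 3. Two facts about separating algebras

Return to the notation of Section 1. Let $A$ be a graded geometric separating algebra, and put $B=K\otimes_\Bbbk A\subseteq R$.

Both lemmas below are known. For the first, see [K2, Lemma 1.3]. The second goes back to van der Kallen [vdK, Sublemma A.5.1]; see also [DK, Remark 1.3]. Our proof of it is a variant of the usual conductor argument.

**Lemma 4.** *The algebras $A$ and $B$ are finitely generated of dimension $d$, and $R$ and $S$ are finite $B$-modules.*

*Proof.* Suppose $A_+$ vanishes at $v\in\overline V$. Then $A$, and hence $R$, does not separate $v$ from $0$. For a linear form $\ell$, the polynomial $\prod_{\sigma\in G}(t-\sigma\ell)$ has coefficients in $R$. Evaluating these at $v$ therefore gives $t^{|G|}$, so $\ell(v)=0$. Thus $v=0$.

By the Nullstellensatz, $S/B_+S$ is finite-dimensional. Homogeneous lifts of a homogeneous basis generate $S$ over $B$, by induction on degree. By the Artin–Tate lemma $B$ is finitely generated, so the submodule $R\subseteq S$ is also finite over $B$.

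Finitely many elements of $A$ generate $B=K\otimes_\Bbbk A$ over $K$, and they then generate $A$ over $\Bbbk$. Finally, the extensions $A\subseteq B\subseteq S$ are integral, so all three rings have dimension $d$. ∎

**Lemma 5.** *Every $f\in R$ satisfies $f^q\in B$ for some $q$.*

*Proof.* Since $S$ is integral over $R$, every $K$-algebra homomorphism $R\to K$ is evaluation at a point of $\overline V$. By the separating property, two such homomorphisms that agree on $B$ are equal. So for $f\in R$, the element $f\otimes1-1\otimes f$ vanishes at every $K$-point of the finitely generated algebra $R\otimes_BR$. It is therefore nilpotent, and
$$f^q\otimes1=1\otimes f^q\quad\text{in }R\otimes_BR\quad\text{for some }q. \tag{$*$}$$

Let $B'$ be the subring $\{f\in R: f^q\in B\text{ for some }q\}$. If $f\in R$ and $f^q\in B'$, then $f\in B'$. Suppose that the finite $B$-module $M=R/B'$ is nonzero.

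The ideal $\mathfrak c=\operatorname{Ann}_BM$ is radical. Indeed, if $b^q\in\mathfrak c$, then for all $f\in R$ we have $(bf)^q\in B'$, and so $bf\in B'$. Let $\mathfrak p$ be a prime minimal over $\mathfrak c$. Then $\mathfrak cB_{\mathfrak p}=\mathfrak pB_{\mathfrak p}$, so $M_{\mathfrak p}$ is a nonzero vector space over the residue field $\kappa$ of $B_{\mathfrak p}$.

Write $[f]$ for the image of $f\in R$ in $M_{\mathfrak p}$, and note that $[1]=0$. Multiplying $(*)$ by $1\otimes f^q$ and passing to $M_{\mathfrak p}\otimes_\kappa M_{\mathfrak p}$ gives
$$[f^q]\otimes[f^q]=[1]\otimes[f^{2q}]=0 .$$
Since $\kappa$ is a field, $[f^q]=0$. Thus $sf^q\in B'$ for some $s\in B\setminus\mathfrak p$. Then $(sf)^q\in B'$, so $sf\in B'$ and $[f]=0$. This holds for every $f\in R$, which contradicts $M_{\mathfrak p}\neq0$. ∎

## 4. Proof of Theorem 1

Since $g$ is homogeneous and nonzero, $I$ is a homogeneous ideal contained in $A_+$. Suppose that $I$ contains an $A$-regular sequence $a_1,\dots,a_{n+2}$. We check the hypotheses of Proposition 3 for $B=K\otimes_\Bbbk A$.

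Hypothesis (1) is Lemma 5. Hypothesis (2) follows from the minimality of $n$, because every class is a finite sum of homogeneous classes and Frobenius is additive.

For (3), the sequence is regular on $B$ because $B$ is free over $A$. Since $S$ is finite over $B$,
$$\dim S/(a_1,\dots,a_i)S\le\dim B/(a_1,\dots,a_i)B\le d-i\qquad\text{for all }i.$$
So the sequence is regular on $S$ by (F2).

Proposition 3 now says that $g$ is $F$-nilpotent, a contradiction. Hence $\operatorname{depth}_A(I)\le n+1$.

Finally, $I=J\cap A$, so $A/I\subseteq R/J$ is an integral extension. Thus $\dim A/I=\dim R/J=d-\operatorname{ht}J$, and (F3) gives
$$\operatorname{depth}A\le n+1+d-\operatorname{ht}J .$$
Since $\dim A=d$, this is the second assertion. ∎

## 5. The two main applications

For completeness we deduce Theorems 1.4 and 1.5 of [DEK]. We estimate $\operatorname{ht}J$ by the standard argument with the relative trace; compare [LP, Lemma 1.1] and [K3, §2].

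**Lemma 6.** *In the setting of Theorem 1, suppose that $g$ restricts to zero on a subgroup $N$, and that $\operatorname{codim}V^\sigma\ge c$ for all $\sigma\in G\setminus N$. Then $\operatorname{cmdef}A\ge c-n-1$.*

*Proof.* For $f\in S^N$, put $\operatorname{Tr}f=\sum_{\sigma\in G/N}\sigma f$. The transfer formula [Br, V.3.8] gives
$$(\operatorname{Tr}f)\,g=\operatorname{cor}_N^G(f\cdot\operatorname{res}^G_Ng)=0,$$
so $\operatorname{Tr}f\in J$.

Let $v\in\overline V$ be fixed by no element of $G\setminus N$. Then $Nv$ and $(G\setminus N)v$ are disjoint finite $N$-stable sets. Choose a polynomial equal to $1$ on the first and $0$ on the second, and let $f\in S^N$ be the product of its $N$-translates. Then $(\operatorname{Tr}f)(v)=1$.

So the zero set of $J$ lies in $\bigcup_{\sigma\notin N}\overline V^{\sigma}$. As $S$ is integral over $R$, we get $\dim R/J=\dim S/JS\le d-c$. Thus $\operatorname{ht}J\ge c$, and Theorem 1 applies. ∎

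The prime field $\mathbb F_p$ is a direct summand of the $G$-module $S$, and Frobenius fixes it pointwise. Hence a nonzero class in $H^r(G,\mathbb F_p)$ gives a nonzero homogeneous class in $H^r(G,S)$ fixed by Frobenius. Such a class is not $F$-nilpotent.

**Corollary 7.** *Suppose that $V$ is faithful and $p$ divides $|G|$. Then there is $r\ge1$ such that, for all $m$, every graded geometric separating algebra in $\Bbbk[V^{\oplus m}]^G$ has Cohen–Macaulay defect at least $m-r-1$.*

*Proof.* Since $p$ divides $|G|$, there is $r\ge1$ with $H^r(G,\mathbb F_p)\ne0$ [Be, Theorem 4.1.3]. So for $V^{\oplus m}$ the integer $n$ of Theorem 1 exists and is at most $r$. Apply Lemma 6 to $V^{\oplus m}$ with $N=1$ and $c=m$. ∎

An element $\sigma\in G$ is a *bireflection* if $\operatorname{codim}V^\sigma\le2$.

**Corollary 8.** *If $G$ is a $p$-group and some graded geometric separating algebra $A\subseteq\Bbbk[V]^G$ is Cohen–Macaulay, then $G$ is generated by bireflections.*

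*Proof.* Otherwise all bireflections lie in a maximal subgroup $N$, which is normal of index $p$. The homomorphism $G\to G/N\cong\mathbb F_p$ is a nonzero class in $H^1(G,\mathbb F_p)$ that restricts to zero on $N$. Lemma 6 with $n=1$ and $c=3$ gives $\operatorname{cmdef}A\ge1$, a contradiction. ∎

## References

[Be] D. J. Benson, *Representations and Cohomology II*, Cambridge University Press, 1991.

[Br] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[DK] H. Derksen and G. Kemper, Computing invariants of algebraic groups in arbitrary characteristic, *Adv. Math.* 217 (2008), 2089–2129.

[DEK] E. Dufresne, J. Elmer and M. Kohls, The Cohen–Macaulay property of separating invariants of finite groups, *Transform. Groups* 14 (2009), 771–785. Numbering follows arXiv:0904.1069.

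[ES] G. Ellingsrud and T. Skjelbred, Profondeur d'anneaux d'invariants en caractéristique $p$, *Compositio Math.* 41 (1980), 233–244.

[K1] G. Kemper, On the Cohen–Macaulay property of modular invariant rings, *J. Algebra* 215 (1999), 330–351.

[K2] G. Kemper, Computing invariants of reductive groups in positive characteristic, *Transform. Groups* 8 (2003), 159–176.

[K3] G. Kemper, Invariant theory: a third lease of life, arXiv:2403.12709.

[LP] M. Lorenz and J. Pathak, On Cohen–Macaulay rings of invariants, *J. Algebra* 245 (2001), 247–264.

[Ly] G. Lyubeznik, On the vanishing of local cohomology in characteristic $p>0$, *Compositio Math.* 142 (2006), 207–221.

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[PS] C. Peskine and L. Szpiro, Dimension projective finie et cohomologie locale, *Publ. Math. IHÉS* 42 (1973), 47–119.

[vdK] W. van der Kallen, *Lectures on Frobenius Splittings and $B$-modules*, Tata Institute of Fundamental Research and Springer, 1993.
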